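\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{On LP-orientations and the diagonals of a crosspolytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, Develin determined which acyclic orientations of the graph of a crosspolytope are induced by a linear functional on some realization. We give a short proof of his theorem. Necessity comes from a single linear dependence, which shows that a hyperplane cannot meet a crosspolytope while avoiding all of its diagonals. Sufficiency comes from explicit coordinates, in which the diagonals form a tree of axis-parallel segments. As a supplement, we give a self-contained version of his proof that almost no Holt-Klee orientation of a high-dimensional cube is induced by a linear functional.
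\end{abstract}

\maketitle

\section{Introduction}

A linear functional that is nonconstant on every edge of a polytope directs each edge towards its higher endpoint. An orientation of the graph of a polytope $P$ is an {\em LP-orientation} if it arises in this way on some {\em realization} of $P$, that is, on some polytope with the same face lattice. One would like to recognize these orientations combinatorially.

Holt and Klee~\cite{HK} showed that an LP-orientation is acyclic, that every nonempty face has one source and one sink, and that in a $k$-face these are joined by $k$ internally disjoint directed paths. Orientations with these properties are called {\em Holt-Klee}. In dimension 3 they are exactly the LP-orientations, by a theorem of Mihalisin and Klee~\cite{MK}. Develin~\cite{D} studied two families in higher dimensions. His main theorem, conjectured by Mihalisin, characterizes the LP-orientations of crosspolytopes; Avis, Miyata and Moriyama~\cite{AMM} later used it to measure the strength of a further necessary condition, the shelling property. For cubes, he showed that LP-orientations are rare among Holt-Klee orientations.

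For crosspolytopes, Develin proves necessity by repeatedly adding face-defining functionals to the given one, tracking the signs at all vertices until a forbidden face appears. He points out a second route, through polarity, a description of the shellings of the cube, and the Bruggesser-Mani theorem~\cite{BM}. We need only the fact that $d$ vectors in a $(d-1)$-dimensional space are dependent; as in the usual proof of Radon's theorem, we split the dependence into its positive and negative parts. He proves sufficiency by deleting a pair of vertices, showing that the hypothesis survives the deletion, and building a bipyramid over a realization of the smaller orientation. We write down all the vertices directly. Our polytope is also an iterated bipyramid, and the check of its faces is related to that in \cite[Lemma~1]{D}. However, each of our diagonals after the first crosses an earlier one, so the check involves only affine functions on segments.

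For cubes, we keep Develin's counting strategy and his family of orientations. We replace the theorem from real algebraic geometry on which his count rests by a lemma with a one-paragraph proof. The two sections are independent, and neither relies on a result from the papers cited.

\section{Crosspolytopes}

A $d$-crosspolytope is a $d$-polytope in $\RR^d$ whose $2d$ vertices are divided into pairs $\{v_i,w_i\}$, in such a way that the vertex sets of proper faces are exactly the sets containing no pair. In particular, vertices from different pairs are adjacent. We call the segments $D_i=[v_i,w_i]$ the {\em diagonals}. Given an orientation, a set $S$ of vertices is {\em initial} if every edge with exactly one endpoint in $S$ is directed away from $S$. Our goal is the following result, \cite[Theorem~3]{D}.

\begin{thm}[Develin]\label{main}
An acyclic orientation of the $d$-crosspolytope is an LP-orientation if and only if no union of $k$ pairs with $0<k<d$ is initial.
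\end{thm}

\subsection{Hyperplanes and diagonals}

The obstruction behind Theorem~\ref{main} is the following geometric fact.

\begin{lem}\label{diag}
Every hyperplane that meets a crosspolytope meets one of its diagonals.
\end{lem}

\begin{proof}
Place the origin at a common point of the crosspolytope $Q$ and the hyperplane $H$, and write $H=\ker f$. Suppose that $H$ misses every diagonal, so that $f(v_i)f(w_i)>0$ for all $i$. The $d$ vectors
\[
\frac{v_i}{f(v_i)}-\frac{w_i}{f(w_i)}
\]
lie in the $(d-1)$-dimensional space $H$, so they satisfy a linear dependence. Let $I\ne\emptyset$ index its nonzero terms. For $i\in I$, the coefficients of $v_i$ and $w_i$ in this dependence have opposite signs, so we can rewrite it as
\[
\sum_{i\in I}\lambda_i y_i=\sum_{i\in I}\mu_i z_i,
\qquad \lambda_i,\mu_i>0,\quad \{y_i,z_i\}=\{v_i,w_i\}.
\]
Exchanging the sides if necessary and rescaling, assume that $\sum\mu_i\le\sum\lambda_i=1$. The left side lies in the face $F$ with vertex set $\{y_i:i\in I\}$. The right side is a convex combination of points of $Q$, namely the $z_i$ and the origin, in which each $z_i$ has positive weight. Since $F$ is a face, it contains each $z_i$. This is impossible, as $z_i$ is a vertex of $Q$ but not of $F$.
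\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $f$ induces the orientation on a realization $Q$, and that a union $S$ of $k$ pairs, $0<k<d$, is initial. Each vertex in $S$ is adjacent to each vertex outside $S$, and so has a smaller value of $f$. Hence some level hyperplane of $f$ strictly separates $S$ from the other vertices. It meets $Q$ and misses every diagonal, contrary to Lemma~\ref{diag}.

Now suppose that no such union is initial. As in the pair encoding of \cite{D}, use acyclicity to label the vertices $1,\ldots,2d$ so that labels increase along edges. Let the $j$th pair have labels $a_j<b_j$, where $1=a_1<\cdots<a_d$. For each $j>1$ we can choose an index $i<j$, the {\em parent} of $j$, with
\[
a_i<a_j<b_i,
\]
since otherwise the union of the first $j-1$ pairs would be initial. Let $e_1,\ldots,e_d$ be the standard basis of $\RR^d$. Put $r_1=0$ and $r_j=r_i+(a_j-a_i)e_i$, where $i$ is the parent of $j$, and define
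\[
v_j=r_j-\tfrac12 e_j,\qquad w_j=r_j+\bigl(b_j-a_j-\tfrac12\bigr)e_j.
\]
The functional $f=x_1+\cdots+x_d$ has $f(r_j)=a_j-1$, so $f(v_j)=a_j-\frac32$ and $f(w_j)=b_j-\frac32$. Thus $f$ orders these $2d$ points by their labels. It remains to see that their convex hull $Q$ is a crosspolytope with diagonals $D_j=[v_j,w_j]$. Note that $D_j$ is parallel to $e_j$, so $Q$ has dimension $d$. Also, $r_j$ is an interior point of the segment $D_j$. For $j>1$ it is an interior point of the parent segment $D_i$ as well, because $0<a_j-a_i\le b_i-a_i-1$.

{\em No proper face contains a pair.} A face that contains an interior point of a segment in $Q$ contains the whole segment. So a face contains $D_j$ if and only if it contains the parent segment. Every chain of parents ends at $D_1$, so a face containing one pair contains them all.

{\em Every set $T$ of endpoints containing no pair spans a proper face.} We choose $c_1,\ldots,c_d$ in turn so that $h=1+c_1x_1+\cdots+c_dx_d$ is zero on $D_j\cap T$ and positive on the rest of $D_j$. Since $r_j$ lies in the span of $e_1,\ldots,e_{j-1}$, the earlier choices determine $h(r_j)$, and along $D_j$ we have $h(r_j+te_j)=h(r_j)+c_jt$. Moreover $h(r_j)>0$, because $r_j$ is the origin or an interior point of an earlier segment. So we take the slope $c_j$ that makes $h$ vanish at the endpoint of $D_j$ in $T$, or $c_j=0$ if there is none. The resulting $h$ vanishes on $T$ and is positive at all other endpoints, as required.

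Taking $T$ to be a single point shows that all $2d$ endpoints are vertices. Hence $Q$ is a crosspolytope, on which $f$ induces the given orientation.
\end{proof}

\subsection{Corollaries}

The proof yields small realizations. For instance, the labels $(13)(25)(46)$ give the octahedron with diagonals
\[
[(-\tfrac12,0,0),(\tfrac32,0,0)],\qquad
[(1,-\tfrac12,0),(1,\tfrac52,0)],\qquad
[(1,2,-\tfrac12),(1,2,\tfrac32)].
\]
In general, every coordinate is a multiple of $\frac12$ between $-\frac12$ and $2d-\frac32$. After doubling and translating, we find that every LP-orientation of the $d$-crosspolytope is induced by $x_1+\cdots+x_d$ on a realization with vertices in $\{0,1,\ldots,4d-2\}^d$ and diagonals parallel to the coordinate axes.

\section{Cubes}

Following \cite{D}, we compare an upper bound for the number of LP-orientations of the $n$-cube with a lower bound for the number of Holt-Klee orientations.

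\subsection{Counting LP-orientations}

Develin's upper bound uses a theorem of Basu, Pollack and Roy~\cite{BPR}, and the related bound of Foniok, G\"artner, Klaus and Sprecher~\cite{FGKS} uses one of Warren~\cite{W}. The following estimate of the same classical type is enough. Its proof is a stripped-down form of the critical point method of \cite[Chapter~12]{BPRbook}.

\begin{lem}\label{comp}
If $p\in\RR[x_1,\ldots,x_k]$ has degree at most $N$, then $\{x:p(x)\ne0\}$ has at most $(2N+1)^k$ connected components.
\end{lem}

\begin{proof}
Take $m$ components, and choose $\epsilon>0$ so small that $g=p^2-\epsilon\sum_j x_j^{2N+2}$ is positive somewhere in each. Since $g\le0$ where $p=0$, and $g\to-\infty$ at infinity, $g$ attains a maximum in each of these open sets. This gives a set $Y$ of $m$ critical points, on which
\[
\epsilon(2N+2)\,x_j^{2N+1}=\partial(p^2)/\partial x_j\qquad(1\le j\le k).
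\]
The right sides have degree less than $2N+1$. By repeated substitution, every polynomial therefore agrees on $Y$ with a combination of the $(2N+1)^k$ monomials whose exponents are all at most $2N$. By interpolation, polynomials give all of the $m$-dimensional space of functions on $Y$. Hence $m\le(2N+1)^k$.
\end{proof}

We may take the linear functional to be $x_1$. A realization of the $n$-cube has outer facet normals $u_{i,0},u_{i,1}$ for $1\le i\le n$, which together form a point of $\RR^{2n^2}$. For a vertex $v\in\{0,1\}^n$, let $A_v$ be the invertible matrix with columns $u_{i,v_i}$, and write $e_1=\sum_i\lambda_iu_{i,v_i}$. The vector from $v$ to its $i$th neighbor has negative inner product with $u_{i,v_i}$ and is orthogonal to the other columns. So if $x_1$ induces an orientation, then $\lambda_i\neq0$, and its sign gives the direction of this edge. By Cramer's rule, $\lambda_i=\det A_{v,i}/\det A_v$, where $A_{v,i}$ is $A_v$ with its $i$th column replaced by $e_1$.

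Let $p$ be the product of all the $\det A_v$ and $\det A_{v,i}$, a polynomial of degree $n^22^n$ on $\RR^{2n^2}$. Each factor has constant sign on each component of $\{p\ne0\}$, so each component accounts for at most one orientation. By Lemma~\ref{comp}, the number of LP-orientations is at most $(n^22^{n+1}+1)^{2n^2}\le 2^{6n^3}$.

\subsection{Counting Holt-Klee orientations}

We recall Develin's family, described by monotone sets as in \cite{FGKS}. Call an orientation of a $k$-cube {\em standard} if parallel edges always point the same way. It has one source and one sink, and changing the coordinates in the $k$ cyclic shifts of a fixed order gives $k$ internally disjoint directed paths between them.

Let $U\subseteq\{0,1\}^{n-1}$ be closed downwards. Direct the edges in the first $n-1$ directions from 0 to 1. Direct the vertical edge over $u$ from $(u,0)$ to $(u,1)$ if $u\in U$, and the other way if not. The first $n-1$ coordinates never decrease along a directed path, so there are no directed cycles.

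A $k$-face is standard unless it has vertical edges pointing both ways. In that case it lies over an interval $[s,t]$ of $\{0,1\}^{n-1}$ with $s\in U$ and $t\notin U$. Its only source is $(s,0)$ and its only sink is $(t,0)$. Its bottom facet is standard and supplies $k-1$ internally disjoint paths, and one more path runs through the top facet by way of $(s,1)$ and $(t,1)$. So the orientation is Holt-Klee.

We may take $U$ to consist of all strings with fewer than $\lfloor n/2\rfloor$ ones, together with any set of strings with exactly that many. This gives $2^{\binom{n-1}{\lfloor n/2\rfloor}}$ Holt-Klee orientations.

\subsection{The result for cubes}

We now recover \cite[Theorem~2]{D}.

\begin{thm}[Develin]
The proportion of Holt-Klee orientations of the $n$-cube that are LP-orientations is at most $2^{6n^3-\binom{n-1}{\lfloor n/2\rfloor}}$. In particular, it tends to $0$ doubly exponentially fast.
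\end{thm}

\begin{proof}
Divide the upper bound by the lower bound, and note that $\binom{n-1}{\lfloor n/2\rfloor}\ge 2^{n-1}/n$.
\end{proof}

\end{document}
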